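\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{\tilde{v}}

\title{\bf Unfinished Searches Are Enough:\\ The Query Complexity of Approximate EFX from Rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of $m$ indivisible goods to $n$ agents with additive valuations, when the algorithm sees how each agent ranks the goods but must ask for numerical values one at a time. How many such \emph{queries} per agent are needed for an allocation that is envy-free up to any good (EFX) within a constant factor? The best known bounds were $O(n+\log^2 m)$ and $\Omega(\log m/\log\log m)$. We show that the answer is $\Theta(\log m)$, for any number of agents and $m\ge 2n$. Our algorithm is deterministic, runs in polynomial time, and computes a $(1/4-\eps)$-EFX allocation. We also show that $k$ queries per agent give an approximation of $m^{-\Theta(1/k)}$ for every sufficiently large constant $k$. Finally, when $n$ is fixed, $O(\log m)$ queries recover any full-information EFX guarantee up to a factor of $1-\eps$.
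\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{discrete fair division} problem, $m$ indivisible goods must be distributed among $n$ agents who value them differently. Since envy cannot always be avoided, much of the literature aims for \emph{envy-freeness up to any good} (EFX) \cite{CKMPSW19}: no agent should prefer the bundle of another once any single good is removed from it. An allocation is $\alpha$-EFX if this holds up to a factor of $\alpha$. When all values are known, a $0.618$-EFX allocation can be computed for any additive instance \cite{AMN20}.

Knowing all values means asking each agent for $m$ numbers. Rankings are easier to collect, but on their own they guarantee only $\frac{1}{m-n}$-EFX \cite{FKV26}. Amanatidis, Birmpas, Filos-Ratsikas and Voudouris \cite{ABFV21,ABFV22} faced the same obstacle for social welfare in voting and matching, and overcame it with a few \emph{value queries}. Their key idea is that a ranking makes values searchable. Binary search finds where the values of an agent cross each of a few geometric thresholds. The resulting step function then serves as a \emph{simulated valuation}, on which the problem is solved.

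Filos-Ratsikas, Kalantzis and Voudouris \cite{FKV26} brought this model and this idea to EFX, and asked the following question:
\begin{quote}
\emph{Given the rankings, how many value queries per agent does it take to compute an $\alpha$-EFX allocation for a constant $\alpha$?}
\end{quote}
They proved that $O(n+\log^2 m)$ queries suffice and that $\Omega(\log m/\log\log m)$ are needed. The gap is almost quadratic for two agents. It is exponential when $n$ is proportional to $m$, where the upper bound is no better than asking for everything.

\subsection{Our Contribution}

We answer this question. All our algorithms are deterministic and allocate all the goods.

\begin{itemize}
\item In Section~\ref{sec:upper}, we give a polynomial-time algorithm that computes a $(1/4-\eps)$-EFX allocation with $O(\log m)$ queries per agent, for \emph{any} number of agents and any constant $\eps>0$.

\item In Section~\ref{sec:lower}, we show that $\alpha$-EFX requires at least $\frac{\ln(m-n+1)}{\ln(1+\alpha^{-2})}-1$ queries, for every $n\ge2$. Hence, for $m\ge 2n$, the query complexity is $\Theta(\log m)$ for every constant $\alpha<1/4$.

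\item In Section~\ref{sec:few}, we turn to smaller budgets. For $m\ge 2n$ and $m^{-1/5}\le\alpha\le 1/\log^2 m$, the query complexity is $\Theta(\log m/\log(1/\alpha))$.

\item In Section~\ref{sec:general}, we show that for fixed $n$, any $\rho$-EFX algorithm with full information yields a $(1-\eps)\rho$-EFX algorithm with $O(\log m)$ queries.
\end{itemize}
Table~\ref{tab:results} compares these bounds with earlier ones. For growing $n$, our constant $1/4$ is smaller than the constant of about $0.309$ that the algorithm of \cite{FKV26} approaches with its larger budget.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Setting & Previous bounds \cite{FKV26} & This paper\\
\midrule
Queries sufficient for constant $\alpha$, any $n$ & $O(n+\log^2 m)$ & $O(\log m)$\\
Queries necessary for constant $\alpha$ & $\Omega(\log m/\log\log m)$ & $\Omega(\log m)$\\
Best $\alpha$ with $O(\log m)$ queries, fixed $n$ & $\Omega(1/\sqrt{\log m})$ & $(1-\eps)\rho$\\
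Best $\alpha$ with a large constant $k$ of queries & $\Theta(m^{-1/(2k-1)})$, fixed $n$ & $m^{-\Theta(1/k)}$, any $n$\\
\bottomrule
\end{tabular}
\caption{Queries are counted per agent, and $m\ge 2n$. Here $\rho$ is any approximation that is attainable with full information.}
\label{tab:results}
\end{table}

\subsubsection*{Technical Overview}

The step function of \cite{ABFV22} has $\Theta(\log m)$ thresholds and spends $\Theta(\log m)$ queries on each. We keep all the thresholds but stop the searches early. The number of steps decreases geometrically with the threshold, down to a constant, so the total is $O(\log m)$. Each threshold is then left with a short interval of unresolved goods, and the simulated value of a bundle can be badly wrong if the bundle is concentrated in these intervals. We therefore create bundles only by a halving procedure that keeps the unresolved goods of all agents spread out.

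The second task is to decide which agents receive a single good. This is the source of the additive $n$ in \cite{FKV26}, where each agent is asked about her top $n-1$ goods. Our procedure starts from one large bundle and only ever splits bundles, while the supply of single goods only shrinks. An agent's options thus never improve, and old answers remain valid upper bounds. She needs a new query only when her best bundle has lost a constant factor of its value, or when a good is taken away from her. Serving the waiting agents in the right order ensures that the latter happens $O(\log n)$ times to each of them.

\subsection{Related Work}

The closest work is \cite{FKV26}. Besides the bounds above, it gives a $\frac{\rho}{2m^{1/(k+1)}}$-EFX algorithm with $O(n+k\log m)$ queries, and an $\Omega(k^{-1/2}m^{-1/(2k-1)})$-EFX algorithm with $k$ queries for constant $n$. Our lower bound uses the same kind of instance as its bound for ordinal algorithms, with a common ranking and $n-1$ valuable goods.

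For social welfare, the tradeoffs of \cite{ABFV21,ABFV22} were improved in \cite{CF23,ES25}. Very recently, distortion $1+\eps$ in voting was achieved with $O(\log m)$ queries \cite{OQD26}. That mechanism also gives a threshold a number of search steps that shrinks with its size, so this device is not new here. Our other borrowed tools are geometric grids for monotone sequences \cite{Birge87}, negatively correlated rounding \cite{Srinivasan01}, and pessimistic estimators \cite{Raghavan88}. An initial round in which each agent picks one good is standard for approximate EFX (see \cite{AMN20}), and the monotonicity of our procedure is in the spirit of deferred acceptance \cite{GS62}.

A separate line of work gives the algorithm no rankings, lets it ask about whole bundles, and aims for envy-freeness up to \emph{one} good \cite{OPS21,BLLST24,DI26,LLTZ26}. In our model that notion needs no queries, since round robin achieves it. Rankings alone also guarantee a $\Theta(1/\log n)$ fraction of the maximin share, and no more \cite{ABM16,HS21}.

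\section{Model definition}\label{sec:model}

There is a set $N=\{1,\dots,n\}$ of $n\ge2$ agents and a set $G$ of $m$ goods. Agent $i$ has a value $v_i(g)\ge0$ for each good $g$, and $v_i(X)=\sum_{g\in X}v_i(g)$ for $X\subseteq G$. She reports a strict ranking $\succ_i$ such that $g\succ_i g'$ implies $v_i(g)\ge v_i(g')$. An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $G$ into possibly empty bundles.

\begin{definition}
For $\alpha\in(0,1]$, an allocation is \emph{$\alpha$-EFX} if $v_i(A_i)\ge\alpha\, v_i(A_j\setminus\{g\})$ for all agents $i\ne j$ and all $g\in A_j$.
\end{definition}

\begin{definition}
A \emph{value query} names an agent $i$ and a good $g$, and returns $v_i(g)$. An \emph{$\alpha$-EFX algorithm with $k$ queries} reads the rankings, adaptively makes at most $k$ queries to each agent, and always returns an $\alpha$-EFX allocation. We consider deterministic algorithms only.
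\end{definition}

If $m\le n$, giving each agent at most one good is EFX, so we assume that $m>n$. A bundle is \emph{large} if it has at least two goods. For $\alpha$-EFX, it suffices that $v_i(A_i)\ge\alpha\,v_i(A_j)$ whenever $j\neq i$ and $A_j$ is large.

Two of our algorithms share a first step that needs no queries. The agents $1,\dots,n$ in turn pick their favorite remaining good. We call the pick $g_i$ of agent $i$ her \emph{reserve}, and write $b_i=v_i(g_i)$ and $B=\{g_1,\dots,g_n\}$. The other goods form the \emph{pool} $R=G\setminus B$. By construction,
\begin{equation}\label{eq:reserve}
v_i(g)\le b_i\qquad\text{for all } i\in N,\ g\in R.
\end{equation}

\subsection{Warm-up: Estimating and Splitting a Set of Goods}

We record two standard facts, which we use in Sections~\ref{sec:few} and~\ref{sec:general}. For an agent $i$ and a nonempty set $S\subseteq G$, let $x_p$ be her value for her $p$-th best good in $S$, with $x_p=0$ for $p>|S|$.

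\begin{lemma}\label{lem:sum}
For any $\beta>1$, at most $1+\log_\beta m$ queries to agent $i$ give a number $V_i$ with $V_i\le v_i(S)\le\beta V_i$.
\end{lemma}

\begin{proof}
The function $f(y)=x_{\lceil y\rceil}$ is non-increasing on $(0,\infty)$, is constant on $(0,1]$, and has integral $v_i(S)$. Query $f(\beta^j)$ for all integers $j\ge 0$ with $\beta^j\le|S|$, and let $V_i=f(1)+\sum_{j\ge1}(\beta^j-\beta^{j-1})f(\beta^j)$. This is a lower Riemann sum. The corresponding upper sum is $f(1)+\sum_{j\ge0}(\beta^{j+1}-\beta^{j})f(\beta^j)=\beta V_i$.
\end{proof}

\begin{lemma}\label{lem:balanced}
For any $\delta\in(0,1]$ and integer $1\le r\le m$, the rankings alone suffice to partition $S$ into $r$ possibly empty parts so that, for every agent $i$ and part $Z$,
\[
\Big|v_i(Z)-\frac{v_i(S)}{r}\Big|\le\delta\,\frac{v_i(S)}{r}+\frac{12\ln m}{\delta}\,\max_{g\in S}v_i(g).
\]
\end{lemma}

\begin{proof}
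Place each good in an independent, uniformly random part. Let $Y_p$ be the number of the $p$ best goods of $i$ in $S$ that land in $Z$. Put $\mu=p/r$ and $a=\delta\mu+12\ln m/\delta$. Since $\mu\le a/\delta$, Bernstein's inequality gives
\[
\Pr[|Y_p-\mu|\ge a]\le2\exp\Big(-\frac{a^2}{2\mu+2a/3}\Big)\le2e^{-3\delta a/8}\le2m^{-4.5}.
\]
There are at most $m^3$ triples $(i,Z,p)$, so some partition avoids all these events. This property can be checked from the rankings. The claim follows from $v_i(Z)=\sum_p(x_p-x_{p+1})Y_p$, because $\sum_p(x_p-x_{p+1})p=v_i(S)$ and $\sum_p(x_p-x_{p+1})=x_1$.
\end{proof}

\section{Constant EFX for Any Number of Agents}\label{sec:upper}

Here we present our main algorithm, \textsc{ChallengeAndSplit} (CAS). We first describe its two subroutines, which build the simulated valuations and halve bundles. Fix a constant $\eps\in(0,1]$, and let
\[
q=1+\eps,\qquad T=\lceil\log_q(2m/\eps)\rceil,\qquad K=\lceil\log_2m\rceil,\qquad\Lambda=\ln\big(2^{K+1}nT(K+1)\big).
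\]
The quantities $T$, $K$ and $\Lambda$ are all $O(\log m)$. The search depths are governed by
\[
\sigma_t=\big\lceil(2+36\Lambda q^{-t/2})/\eps^2\big\rceil,\qquad t\in\{1,\dots,T\}.
\]

\subsection{Truncated thresholds}

For agent $i$, let $\theta_{i,t}=b_iq^{-t}$, and let $p_{i,t}$ be the number of goods in $R$ that she values at $\theta_{i,t}$ or more. Positions below refer to her ranking restricted to $R$.

\begin{mdframed}
\textsc{TruncatedThresholds}, for agent $i$

\medskip\noindent
Query $b_i$. If $b_i=0$, let all the sets $H_{i,t}$ and $U_{i,t}$ be empty. Otherwise, query the positions $1,2,4,\dots$ up to $|R|$, and for each $t\in\{1,\dots,T\}$ do the following.
\begin{itemize}
\item If $p_{i,t}=0$, which the query at position $1$ reveals, let $H_{i,t}=U_{i,t}=\emptyset$.
\item Otherwise, we know the integer $a$ with $2^a\le p_{i,t}<2^{a+1}$. Run at most $\sigma_t+1$ steps of binary search for $p_{i,t}$, and let $y,\dots,y+u$ be the candidates that remain. Let $H_{i,t}$ be the goods in the first $y$ positions, and $U_{i,t}$ the goods in the next $u$ positions.
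\end{itemize}
For $g\in R$, set $\tv_i(g)=\max\{\theta_{i,t}:g\in H_{i,t}\}$, or $\tv_i(g)=0$ if there is no such $t$. Extend $\tv_i$ additively.
\end{mdframed}

The number of queries is at most $2+\log_2m+\sum_t(\sigma_t+1)$. This is $O(\log m)$, because $\sum_tq^{-t/2}$ is bounded by a constant.

By construction, $\tv_i(g)\le v_i(g)$, and $\tv_i$ is non-increasing along the ranking of $i$. If $b_i>0$, every good of $R$ with value at least $\theta_{i,t}$ lies in $H_{i,t}\cup U_{i,t}$. Finally, a search starts with at most $2^a$ candidates, so $u\le2^{a-\sigma_t-1}$, while $y\ge2^a$. Therefore
\begin{equation}\label{eq:short}
2^{\sigma_t}\,|U_{i,t}|\le|H_{i,t}|/2.
\end{equation}

\subsection{Halving without losing accuracy}

A \emph{lot} is a set obtained from $R$ by repeated use of the subroutine below, and its \emph{depth} is the number of halvings that led to it. A lot of depth $h$ will have at most $\lceil m/2^h\rceil$ goods. Only lots with at least two goods are halved, so $h\le K$.

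The halvings are guided by a list of $2nT$ \emph{tests} $(S,w)$. For every $i$ and $t$, the list contains $(H_{i,t},1/2)$ and $(U_{i,t},2^{\sigma_t})$. The \emph{potential} of a set $X\subseteq R$ at depth $h$ is
\[
\Phi_h(X)=\sum_{(S,w)}\ \sum_{d=h}^{K}\frac{\big(1+2^{h-d}(w-1)\big)^{|X\cap S|}}{\big(1+2^{-d}(w-1)\big)^{|S|}}.
\]
All its terms are positive, and it can be evaluated without further queries.

\begin{mdframed}
\textsc{Halve}$(X,i)$, for a lot $X$ of depth $h$ with $|X|\ge2$

\medskip\noindent
List $X$ in the order $\succ_i$. Pair the first good with the second, the third with the fourth, and so on. Return a partition $(X_1,X_2)$ of $X$ that separates every pair and satisfies
\[
\Phi_{h+1}(X_1)+\Phi_{h+1}(X_2)\le2\,\Phi_h(X).
\]
\end{mdframed}

\begin{lemma}\label{lem:halve}
Such a partition exists and can be found in polynomial time. Each of its two parts has simulated value at least $(\tv_i(X)-b_i)/2$ for agent $i$.
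\end{lemma}

\begin{proof}
Orient each pair independently and uniformly at random, and send the unpaired good, if there is one, to a random side. Fix a test $(S,w)$ and an index $d\ge h+1$. Let $z_g=2^{h+1-d}(w-1)$ for $g\in S$, and $z_g=0$ otherwise. These numbers exceed $-1$, and no two of them have opposite signs.

The numerator of the corresponding term of $\Phi_{h+1}(X_1)$ is $\prod_{g\in X_1}(1+z_g)$. Its expectation is a product with one factor for each pair $\{g,g'\}$, namely
\[
1+\frac{z_g+z_{g'}}{2}\le\Big(1+\frac{z_g}{2}\Big)\Big(1+\frac{z_{g'}}{2}\Big),
\]
and a factor $1+z_g/2$ for an unpaired good $g$. So the expectation is at most $\prod_{g\in X}(1+z_g/2)$, which is the numerator of the same term in $\Phi_h(X)$. Summing over the terms gives $\mathbb E[\Phi_{h+1}(X_1)]\le\Phi_h(X)$, and the same holds for $X_2$.

When some of the random choices are fixed, the conditional expectation is still a sum of polynomially many explicit products. We can thus fix the choices one at a time without increasing it, which yields the partition.

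Each part contains one good of every pair. Its simulated value for $i$ is therefore at least that of the goods in even positions. These goods are worth at least half of $X$ without its first good, and the first good is worth at most $b_i$.
\end{proof}

The next lemma shows that the truncated searches evaluate every lot accurately for all agents, no matter whose rankings were used to create it.

\begin{lemma}\label{lem:accurate}
For every lot $X$ and every agent $i$, we have $v_i(X)\le q^2\,\tv_i(X)+\eps b_i$.
\end{lemma}

\begin{proof}
If $b_i=0$, then $v_i(X)=0$ by \eqref{eq:reserve}. So assume that $b_i>0$, and drop the index $i$. Let $h$ be the depth of $X$. Every term of $\Phi_0(R)$ equals $1$, and a halving at most doubles the potential. Hence $\Phi_h(X)\le2^K\cdot2nT(K+1)=e^\Lambda$. The term with $d=h$ shows that, for every test $(S,w)$,
\[
w^{|X\cap S|}\le e^{\Lambda}\big(1+2^{-h}(w-1)\big)^{|S|}\le\exp\big(\Lambda+2^{-h}(w-1)|S|\big).
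\]
Apply this to the two tests of threshold $t$, take logarithms, and use \eqref{eq:short}:
\begin{align*}
2^{-h}|H_t|/2&\le\Lambda+|X\cap H_t|\ln2,\\
\sigma_t|X\cap U_t|\ln2&\le\Lambda+2^{-h}2^{\sigma_t}|U_t|\le\Lambda+2^{-h}|H_t|/2.
\end{align*}
Since $2/\ln2<3$, these two inequalities give
\begin{equation}\label{eq:spread}
|X\cap U_t|\le\frac{|X\cap H_t|+3\Lambda}{\sigma_t}.
\end{equation}

The goods of value below $\theta_T$ contribute at most $m\theta_T\le\eps b/2$ to $v(X)$. For any other good $g\in X$, let $t\ge1$ be the least index with $v(g)\ge\theta_t$. Then $v(g)\le q\theta_t$, where for $t=1$ we use \eqref{eq:reserve}. Either $g\in H_t$, in which case $v(g)\le q\tv(g)$, or $g\in U_t$. With \eqref{eq:spread}, we obtain
\[
v(X)\le q\,\tv(X)+q\sum_t\frac{\theta_t|X\cap H_t|}{\sigma_t}+3q\Lambda\sum_t\frac{\theta_t}{\sigma_t}+\frac{\eps b}{2}.
\]
We bound the two sums separately. For each good $g$, the thresholds $\theta_t$ with $g\in H_t$ add up to at most $\tv(g)\sum_{j\ge0}q^{-j}=\tv(g)\,q/\eps$. As $\sigma_t\ge q/\eps^2$, the second term on the right is at most $q\eps\,\tv(X)$. For the third term, we use $\sigma_t\ge36\Lambda q^{-t/2}/\eps^2$, $q\le2$ and $\sqrt q-1\ge\eps/3$:
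\[
3q\Lambda\sum_t\frac{\theta_t}{\sigma_t}\le\frac{\eps^2b}{6}\sum_{t\ge1}q^{-t/2}=\frac{\eps^2b}{6(\sqrt q-1)}\le\frac{\eps b}{2}.
\]
Altogether, $v(X)\le q(1+\eps)\tv(X)+\eps b$.
\end{proof}

\subsection{The algorithm}

CAS maintains a partition of the pool into lots. Each agent is in one of three states: she is the \emph{holder} of one good of $B$, the \emph{owner} of one lot, or \emph{pending}. A good of $B$ without a holder is \emph{free}, and $F$ denotes the set of free goods. An owner is either \emph{fresh} or \emph{worn}. A fresh owner will share her lot with a challenger, whereas a worn owner must give it up.

\begin{mdframed}
\textsc{ChallengeAndSplit} (CAS)

\medskip\noindent
Compute the reserves and the pool, and run \textsc{TruncatedThresholds} for every agent. Initially $F=B$, the only lot is $R$, agent $n$ is its worn owner, and all other agents are pending. Set $\bar o_i=\infty$ for every $i$.

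\medskip\noindent
While some agent is pending, select a pending agent $i$ who has so far taken the \emph{fewest free goods}. She makes the following \emph{move}.
\begin{itemize}
\item Let $X$ be a current lot that maximizes $\tv_i$, and let $\ell=\tv_i(X)$. Let $f$ be her favorite good in $F\cup\{g_i\}$.
\item If $\ell>3\bar o_i$, she challenges $X$, and no query is made.
\item Otherwise, query $v_i(f)$ and set $\bar o_i=v_i(f)$. If $\ell\le3q\,\bar o_i$, she takes $f$. If not, she challenges $X$.
\end{itemize}

\noindent\emph{Taking $f$.} Agent $i$ becomes the holder of $f$. If $f$ was not free, then $f=g_i$ and we say that she \emph{reclaims} it. Its previous holder becomes pending.

\medskip\noindent\emph{Challenging $X$.} Let $j$ be the owner of $X$.
\begin{itemize}
\item If $j$ is worn, then $j$ becomes pending and $i$ becomes the fresh owner of $X$.
\item If $j$ is fresh, run \textsc{Halve}$(X,i)$. Agent $j$ gets a half that maximizes $\tv_j$, and $i$ gets the other half. Both become worn owners.
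\end{itemize}

\noindent When no agent is pending, give each holder her good, and give each owner her lot together with one free good.
\end{mdframed}

\begin{theorem}\label{thm:main}
For every constant $\eps\in(0,1]$ and all $n$ and $m$, CAS runs in polynomial time, makes $O(\log m)$ queries per agent, and computes a $\frac{1}{4(1+\eps)^3}$-EFX allocation.
\end{theorem}

\begin{proof}
For an agent $i$ at a given time, let $\ell_i$ be her largest simulated value for a current lot. Let $o_i$ be her true value for her favorite good in $F\cup\{g_i\}$. Lots are only ever subdivided, and a held good never becomes free again. Hence $\ell_i$ and $o_i$ never increase, and
\[
b_i\le o_i\le\bar o_i
\]
at all times. In particular, every challenge by $i$ satisfies $\ell_i>3o_i\ge3b_i$. By \eqref{eq:reserve}, a challenged lot has at least four goods, so it can be halved.

\medskip\noindent\emph{Termination.}
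At most $n$ moves take a free good. Only agent $i$ can reclaim $g_i$, so once she holds it she keeps it, and there are at most $n$ reclaims. Different lots have different owners, so there are at most $n-1$ halvings. Every other move replaces a worn owner by a fresh one. Apart from the initial one, worn owners arise only in halvings, two at a time. Thus there are $O(n)$ moves, and each takes polynomial time by Lemma~\ref{lem:halve}.

If there are $r$ owners at the end, then there are $n-r$ holders and hence exactly $r$ free goods. So the output is an allocation of all the goods.

\medskip\noindent\emph{Fairness.}
Only owners receive large bundles. The only agent who might never move is agent $n$. In that case $R$ was never challenged, so she is the only owner and her EFX conditions hold trivially.

Consider any agent $i$ who moves, and let $\ell$ and $o$ be the values of $\ell_i$ and $o_i$ at her last move. A large bundle $A_j$ consists of a final lot and a final free good. The lot is contained in a lot that existed at that move, and the good was free at that move. By Lemma~\ref{lem:accurate},
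\begin{equation}\label{eq:others}
v_i(A_j)\le q^2\ell+\eps b_i+o\le q^2(\ell+o).
\end{equation}
We distinguish two cases, depending on the last move of $i$.

\smallskip\noindent\underline{Case 1: she took a good.}
She keeps it until the end, and $\ell\le3qo$. Hence $v_i(A_i)=o\ge(\ell+o)/(4q)$.

\smallskip\noindent\underline{Case 2: she challenged a lot $X$.}
Then $\tv_i(X)=\ell>3o$. A worn owner never shares her lot again, so $i$ ends with $X$ or with one of its two halves. If she received the half as the challenger, its simulated value is at least $(\ell-b_i)/2$ by Lemma~\ref{lem:halve}. If she received it as the fresh owner, its simulated value is at least $\ell/2$. In all cases, $v_i(A_i)\ge(\ell-o)/2\ge(\ell+o)/4$.

\smallskip
Together with \eqref{eq:others}, both cases give $v_i(A_i)\ge v_i(A_j)/(4q^3)$.

\medskip\noindent\emph{Queries.}
\textsc{TruncatedThresholds} makes $O(\log m)$ queries to agent $i$. Every later query to her is followed by a reclaim, by a challenge, or by taking a free good. She reclaims at most once.

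After a query that is followed by a challenge, we have $\ell_i>3q\,\bar o_i$. Her next query is made only when $\ell_i\le3\bar o_i$, that is, after $\ell_i$ has dropped by a factor of more than $q$. At every challenge, $3b_i<\ell_i\le mb_i$. So at most $1+\log_qm$ of her queries are followed by a challenge.

It remains to bound the number of free goods that one agent takes. Call the number that an agent has taken so far her \emph{count}. No move increases the number of pending agents, and taking a free good decreases it by one. Suppose that some agent reaches count $c\ge1$. For $a\in\{0,\dots,c-1\}$, let $\tau_a$ be the first time that an agent with count $a$ is selected, and let $P_a\ge1$ be the number of pending agents at that time, including her.

Let $a\le c-2$. By the selection rule, all $P_{a+1}$ agents who are pending at time $\tau_{a+1}$ have count at least $a+1$. Each of them took a free good while her count was $a$, in a move at or after $\tau_a$ and before $\tau_{a+1}$. Each of these $P_{a+1}$ moves decreased the number of pending agents, so
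\[
P_{a+1}\le P_a-P_{a+1}.
\]
It follows that $1\le P_{c-1}\le n/2^{c-1}$, and thus $c\le1+\log_2n$. Since $n<m$, the total number of queries to each agent is $O(\log m)$.
\end{proof}

The proof bounds the whole value of every large bundle, which gives a second guarantee. The \emph{maximin share} $\mu_i$ of agent $i$ is the maximum, over all partitions of $G$ into $n$ parts, of her value for the worst part.

\begin{corollary}
For every constant $\alpha<1/4$, $O(\log m)$ queries per agent suffice to compute an allocation that is $\alpha$-EFX and gives every agent $i$ value at least $\alpha\mu_i$.
\end{corollary}

\begin{proof}
Run CAS with $\eps$ so small that $4q^3\le1/\alpha$. Suppose that $n-s$ agents other than $i$ receive a single good. These goods meet at most $n-s$ parts of the maximin partition of $i$, so she values the other $s$ bundles at $s\mu_i$ or more in total. Each of these bundles is her own or is large, so it is worth at most $v_i(A_i)/\alpha$ to her.
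\end{proof}

\section{Lower bounds}\label{sec:lower}

We now show that a logarithmic number of queries is necessary. The adversary answers according to a harmonic sequence. It then moves \emph{all} the unqueried values of one agent down, or all of them up. Using every gap between the queries at once is what avoids the loss of a $\log\log m$ factor.

\begin{theorem}\label{thm:lower}
For all $m>n\ge2$ and $\alpha\in(0,1]$, any $\alpha$-EFX algorithm with $k$ queries has
\[
k\ge\frac{\ln(m-n+1)}{\ln(1+\alpha^{-2})}-1,
\]
even if all agents have the same ranking.
\end{theorem}

\begin{proof}
Let $D=m-n+1$ and $y=D^{1/(k+1)}-1$. The claim is equivalent to $\alpha\le y^{-1/2}$, so we may assume that $y>1$. Let $\eta=1/((k+1)\sqrt y)<1$.

The common ranking starts with $n-1$ \emph{big} goods, followed by the \emph{small} goods $s_1,\dots,s_D$. Run the algorithm on the profile in which everyone has value $1$ for each big good and $\eta/p$ for $s_p$. We will change the values of one agent for small goods, respecting her ranking and her answers. This does not affect the output.

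\medskip\noindent\underline{Case 1: some large bundle contains a big good.}
Some agent $i$ receives no big good. Let $p_1<\dots<p_{k'}$, with $k'\le k$, be the indices of the small goods for which she was queried, and let $p_0=0$. Set $v_i(s_p)=\eta/p_j$ for $p_{j-1}<p\le p_j$, and $v_i(s_p)=0$ for $p>p_{k'}$. Each of the $k'$ intervals is worth at most $\eta$, so $v_i(A_i)\le k\eta\le y^{-1/2}$. We can remove a good from the large bundle so that a big good remains in it. Hence $\alpha\le y^{-1/2}$.

\medskip\noindent\underline{Case 2: every big good is alone in its bundle.}
Then one agent receives all the small goods. Let $i$ be an agent who receives a big good. Choose integers $1=p_0\le p_1\le\dots\le p_{k+1}=D$ that include the indices of all small goods for which she was queried. Set $v_i(s_p)=\eta/p_j$ for $p_j\le p<p_{j+1}$, and keep $v_i(s_D)=\eta/D$. By the inequality of arithmetic and geometric means,
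\[
v_i(\{s_1,\dots,s_{D-1}\})=\eta\sum_{j=0}^{k}\Big(\frac{p_{j+1}}{p_j}-1\Big)\ge\eta(k+1)\big(D^{1/(k+1)}-1\big)=\sqrt y.
\]
Since $v_i(A_i)=1$, we again get $\alpha\le y^{-1/2}$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:lower} answer the question from the introduction.

\begin{corollary}\label{cor:tight}
For every constant $\alpha\in(0,1/4)$ and all $n\ge2$ and $m\ge2n$, the number of queries per agent that is necessary and sufficient for $\alpha$-EFX is $\Theta(\log m)$.
\end{corollary}

\section{Fewer Queries for Any Number of Agents}\label{sec:few}

If we can afford to lose a factor of $\log m$ in the approximation, the pool can be split evenly for everyone by Lemma~\ref{lem:balanced}. It then remains to choose which agents share it. The algorithm \textsc{TakeOrWait} (TOW) has an integer parameter $\beta\ge2$. Let $L=24\ln m$ and $\Gamma=8\beta(L+1)$.

\begin{mdframed}
\textsc{TakeOrWait} (TOW)

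\medskip\noindent
Compute the reserves and the pool. By Lemma~\ref{lem:sum}, find $V_i$ with $V_i\le v_i(R)\le\beta V_i$ for every $i$.

\medskip\noindent
A \emph{pass} starts with all goods available and visits the agents $1,\dots,n$ in order. Agent $i$ is queried for her favorite available good $f$. Under parameter $r$, she \emph{takes} $f$ if $V_i\le\Gamma r\,v_i(f)$, and \emph{waits} otherwise.
\begin{itemize}
\item Run passes with $r=1,\beta,\beta^2,\dots$ until at most $r$ agents wait.
\item If $r=1$, this pass is the final one. If nobody waits in it, make agent $n$ wait.
\item If $r>1$, run a final pass that uses parameter $r/\beta$ until $r/\beta$ agents have waited, and parameter $r$ afterwards.
\end{itemize}
Let $u$ be the number of agents who wait in the final pass. Split $R$ into $u$ parts by Lemma~\ref{lem:balanced} with $\delta=1/2$. Each waiting agent gets one part and one untaken good of $B$. Every other agent gets the good that she took.
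\end{mdframed}

\begin{theorem}\label{thm:few}
For all $n$ and $m$, TOW makes at most $2\log_\beta m+4$ queries per agent and computes a $\frac{1}{13\beta^3(L+1)}$-EFX allocation.
\end{theorem}

\begin{proof}
The search stops at the latest when $r\ge n$, so there are at most $3+\log_\beta n$ passes, including the final one. Together with Lemma~\ref{lem:sum}, this gives the query bound.

In any pass, agents $1,\dots,i$ take goods only from $\{g_1,\dots,g_i\}$. Indeed, by induction $g_i$ is available to agent $i$, and all goods that she prefers to it are among $g_1,\dots,g_{i-1}$. So exactly $u$ goods of $B$ remain untaken, and the output is an allocation. Moreover, the value $o_i$ that agent $i$ reports in the final pass is at least $b_i$, and at least her value for any untaken good.

Next, we show that $r/\beta\le u\le2r$. For $r=1$ we have $u=1$, so let $r>1$. More than $r/\beta$ agents waited in the pass with parameter $r/\beta$, which gives $u\ge r/\beta$.

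For the upper bound, compare the final pass with the pass that uses $r$ throughout. We claim that every good available in the latter at some step is also available in the former at that step. This could fail only if an agent in the final pass takes a good that is available in both. But that good is then her favorite in both passes, and since she takes it under a parameter of at most $r$, she takes it in both. By the claim, an agent who waits under parameter $r$ in the final pass also waits in the other pass. Hence $u\le r/\beta+r\le2r$.

Fix an agent $i$, and let $s=v_i(R)/u$. By Lemma~\ref{lem:balanced} and \eqref{eq:reserve}, she values every large bundle at no more than $3s/2+(L+1)o_i$.

\medskip\noindent\underline{Case 1: she takes a good.}
Then $v_i(A_i)=o_i$ and $V_i\le\Gamma ro_i$. So $s\le\beta V_i/u\le\beta^2\Gamma o_i$, and every large bundle is worth at most $(12\beta^3+1)(L+1)o_i\le13\beta^3(L+1)o_i$ to her.

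\medskip\noindent\underline{Case 2: she waits.}
If $r=1$, no other agent has a large bundle. Otherwise, $v_i(R)\ge V_i>\Gamma(r/\beta)o_i\ge4(L+1)uo_i$, so $(L+1)o_i\le s/4$. Her own part is worth at least $s/2-Lo_i\ge s/4$, while every large bundle is worth at most $7s/4$.
\end{proof}

\begin{corollary}\label{cor:few}
For $m\ge2n$ and $m^{-1/5}\le\alpha\le1/\log^2m$, the number of queries per agent that is necessary and sufficient for $\alpha$-EFX is $\Theta(\log m/\log(1/\alpha))$.
\end{corollary}

\begin{proof}
Take $\beta=\lfloor\alpha^{-1/7}\rfloor$. For large $m$, we have $\beta\ge 2$ and $13\beta^3(L+1)=O(\alpha^{-3/7}\alpha^{-1/2})\le1/\alpha$, so Theorem~\ref{thm:few} gives the upper bound. In this range the fraction in Theorem~\ref{thm:lower} is at least $5/2-o(1)$, so subtracting $1$ changes it by only a constant factor.
\end{proof}

\section{A General Framework for a Fixed Number of Agents}\label{sec:general}

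For fixed $n$, logarithmically many queries are almost as good as full information. Let $\mathcal A$ be any algorithm that computes a $\rho$-EFX allocation for $n$ agents with known additive valuations. For $\eps\in(0,1/2)$, let $q=1+\eps$ and
\[
r=\Big\lceil n\Big(1+\frac1{\eps\rho}\Big)\Big\rceil,\qquad M=\frac{12\ln m}{\eps},\qquad\kappa=\Big\lceil n\Big(1+\frac{rM}{\eps\rho}\Big)\Big\rceil.
\]

\begin{mdframed}
$\mathcal A$-\textsc{Packets}

\medskip\noindent
Let $W$ be the set of goods that some agent ranks among her top $\kappa$, and let $S=G\setminus W$. Query every agent for every good in $W$. If $S=\emptyset$, return the output of $\mathcal A$. Otherwise:
\begin{itemize}
\item By Lemma~\ref{lem:sum}, find $V_i$ with $V_i\le v_i(S)\le qV_i$ for every $i$.
\item Split $S$ into $r$ \emph{packets} by Lemma~\ref{lem:balanced} with $\delta=\eps$.
\item Treat each packet as one good with simulated value $V_i/r$ for agent $i$, and let the goods of $W$ keep their true values. Return the output of $\mathcal A$ on this instance.
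\end{itemize}
\end{mdframed}

\begin{theorem}\label{thm:general}
For fixed $n$, $\rho$ and $\eps$, $\mathcal A$-\textsc{Packets} makes $O(\log m)$ queries per agent and computes a $\frac{1-2\eps}{(1+\eps)^3+\eps}\,\rho$-EFX allocation.
\end{theorem}

\begin{proof}
There are at most $n\kappa+1+\log_qm=O(\log m)$ queries per agent. Assume that $S\ne\emptyset$. Then $r\le\kappa<m$, so Lemma~\ref{lem:balanced} applies. Fix an agent $i$, write $\hat v$ for her simulated valuation, and let $w=\hat v(A_i)$. Let $z$ be her value for her $\kappa$-th best good, which is at least her value for any good in $S$.

Some bundle contains at least $\kappa/n$ of her top $\kappa$ goods, and some bundle contains at least $r/n$ packets. The simulated allocation is $\rho$-EFX, so $w\ge\rho(\kappa/n-1)z$ and $w\ge\rho(r/n-1)V_i/r$. By the choice of $\kappa$ and $r$,
\[
rMz\le\eps w\qquad\text{and}\qquad V_i/r\le\eps w.
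\]
The true value of a packet lies between $(1-\eps)V_i/r-Mz$ and $q^2V_i/r+Mz$. So every union $Y$ of packets and goods of $W$ satisfies
\[
(1-\eps)\hat v(Y)-\eps w\le v_i(Y)\le q^2\hat v(Y)+\eps w.
\]
In particular, $v_i(A_i)\ge(1-2\eps)w$.

Now let $j\ne i$ and $g\in A_j$. If $g\in W$, then $\hat v(A_j\setminus\{g\})\le w/\rho$. If $g$ lies in a packet, then $\hat v(A_j)\le w/\rho+V_i/r\le qw/\rho$. In both cases, $v_i(A_j\setminus\{g\})\le(q^3+\eps)w/\rho$.
\end{proof}

With full information, $\frac{\sqrt5-1}{2}$-EFX allocations exist for any number of additive agents \cite{AMN20}, and EFX allocations exist for two \cite{PR20} or three \cite{CGM24} additive agents. Theorems~\ref{thm:lower} and~\ref{thm:general} thus give the following.

\begin{corollary}
The number of queries per agent that is necessary and sufficient for $\alpha$-EFX is $\Theta(\log m)$
\begin{itemize}
\item for every fixed $n\ge2$ and every constant $\alpha\in\big(0,\frac{\sqrt5-1}{2}\big)$;
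\item for $n\in\{2,3\}$ and every constant $\alpha\in(0,1)$.
\end{itemize}
\end{corollary}

\section{Conclusion and Open Problems}\label{sec:open}

We have shown that, on top of rankings, $\Theta(\log m)$ value queries per agent are necessary and sufficient for a constant EFX approximation, for any number of agents with $m\ge 2n$. The threshold searches can be left unfinished, provided that the bundles are formed with the missing information in mind.

Several questions remain. We do not know whether $O(\log m)$ queries can reach $1/2$-EFX, or the best full-information guarantee, when $n$ grows with $m$. For $\alpha$ between $1/\log^2m$ and a constant, our bounds differ by a factor of up to $\log\log m$. They also do not match when $m-n=m^{o(1)}$. For a constant number $k$ of queries and growing $n$, we have determined the exponent of the best approximation only up to a constant factor. Finally, our lower bound applies to deterministic algorithms, and it would be interesting to know whether randomization helps.

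\begin{thebibliography}{99}\small

\bibitem{ABFV21} G. Amanatidis, G. Birmpas, A. Filos-Ratsikas, and A. A. Voudouris. Peeking behind the ordinal curtain: Improving distortion via cardinal queries. \emph{Artificial Intelligence}, 296:103488, 2021.

\bibitem{ABFV22} G. Amanatidis, G. Birmpas, A. Filos-Ratsikas, and A. A. Voudouris. A few queries go a long way: Information-distortion tradeoffs in matching. \emph{Journal of Artificial Intelligence Research}, 74:227--261, 2022. arXiv:2009.06543.

\bibitem{ABM16} G. Amanatidis, G. Birmpas, and E. Markakis. On truthful mechanisms for maximin share allocations. In \emph{IJCAI}, 2016.

\bibitem{AMN20} G. Amanatidis, E. Markakis, and A. Ntokos. Multiple birds with one stone: Beating 1/2 for EFX and GMMS via envy cycle elimination. \emph{Theoretical Computer Science}, 841, 2020.

\bibitem{Birge87} L. Birg\'e. On the risk of histograms for estimating decreasing densities. \emph{Annals of Statistics}, 15(3), 1987.

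\bibitem{BLLST24} X. Bu, Z. Li, S. Liu, J. Song, and B. Tao. Logarithmic comparison-based query complexity for fair division of indivisible goods. In \emph{WINE}, 2024.

\bibitem{CF23} I. Caragiannis and K. Fehrs. Beyond the worst case: Distortion in impartial culture electorates. arXiv:2307.07350, 2023.

\bibitem{CKMPSW19} I. Caragiannis, D. Kurokawa, H. Moulin, A. D. Procaccia, N. Shah, and J. Wang. The unreasonable fairness of maximum Nash welfare. \emph{ACM Transactions on Economics and Computation}, 7(3), 2019.

\bibitem{CGM24} B. R. Chaudhury, J. Garg, and K. Mehlhorn. EFX exists for three agents. \emph{Journal of the ACM}, 71(1), 2024.

\bibitem{DI26} M. Dupr\'e la Tour and A. Igarashi. Computing EF1 allocations with few value queries. arXiv:2611.22376, 2026.

\bibitem{ES25} S. Ebadian and N. Shah. Every bit helps: Achieving the optimal distortion with a few queries. In \emph{AAAI}, 2025.

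\bibitem{FKV26} A. Filos-Ratsikas, G. Kalantzis, and A. A. Voudouris. Approximate-EFX allocations with ordinal and limited cardinal information. arXiv:2602.08714, 2026.

\bibitem{GS62} D. Gale and L. S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69(1), 1962.

\bibitem{HS21} D. Halpern and N. Shah. Fair and efficient resource allocation with partial information. In \emph{IJCAI}, 2021.

\bibitem{LLTZ26} Z. Lin, S. Liu, B. Tao, and S. Zhou. Logarithmic comparison-query complexity for EF1 allocations. arXiv:2611.04753, 2026.

\bibitem{OPS21} H. Oh, A. D. Procaccia, and W. Suksompong. Fairly allocating many goods with few queries. \emph{SIAM Journal on Discrete Mathematics}, 35(2), 2021.

\bibitem{OQD26} \emph{Optimal query-distortion tradeoffs for matching and voting}. arXiv:2612.16854, 2026.

\bibitem{PR20} B. Plaut and T. Roughgarden. Almost envy-freeness with general valuations. \emph{SIAM Journal on Discrete Mathematics}, 34(2), 2020.

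\bibitem{Raghavan88} P. Raghavan. Probabilistic construction of deterministic algorithms: Approximating packing integer programs. \emph{Journal of Computer and System Sciences}, 37(2), 1988.

\bibitem{Srinivasan01} A. Srinivasan. Distributions on level-sets with applications to approximation algorithms. In \emph{FOCS}, 2001.

\end{thebibliography}

\end{document}
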